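# Recurrence, transience and sharp separation of elastic particle clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menshikov, Popov and Wade showed that a finite system of lattice particles with elastic collisions splits into stable clouds. They asked when a given set of gaps between clouds of equal speed is jointly recurrent. We give a necessary and sufficient condition for any number of clouds and any set of gaps, including the critical case. The condition concerns the signs of finitely many Lyapunov exponents, and we determine these signs explicitly in several classes. Unlike in the exclusion process, arbitrarily many clouds can be recurrent. We also prove a strong invariance principle for all parameters and find the exact exponent in the separation of clouds.

## 1. Introduction

### 1.1 The model and known results

Particles $i=1,\dots,N$ have positions $X_1\le\dots\le X_N$ in $\mathbb Z$, masses $m_i>0$, and rates $a_i,b_i\ge0$. If the particles at a site are $k,\dots,l$, then particle $k$ jumps left at rate $m_k^{-1}\sum_{i=k}^l m_ia_i$, and particle $l$ jumps right at rate $m_l^{-1}\sum_{i=k}^l m_ib_i$. There are no other jumps. Write $q_i^-(x)$ and $q_i^+(x)$ for the left and right jump rates of particle $i$ in configuration $x$. The initial configuration is arbitrary and deterministic.

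Put $u_i=b_i-a_i$ and consider the points $(\sum_{i\le k}m_i,\,-\sum_{i\le k}m_iu_i)$ for $0\le k\le N$. Let $0=k_0<\dots<k_\nu=N$ index those that lie on their least concave majorant. The *clouds*, their masses and velocities, and the gaps between them are
$$\mathcal C_j=\{k_{j-1}+1,\dots,k_j\},\quad \mu_j=\sum_{i\in\mathcal C_j}m_i,\quad w_j=\frac1{\mu_j}\sum_{i\in\mathcal C_j}m_iu_i,\quad L_j=X_{k_j+1}-X_{k_j}.$$
We have $w_1\le\dots\le w_\nu$. Let $\mathcal B=\{j:w_j=w_{j+1}\}$.

The main theorem of Menshikov, Popov and Wade [9, Theorem 1.10] assumes that $\sum a_i>0$ and $\sum b_i>0$ in every cloud. It states that $X_i(t)/t\to w_j$ for $i\in\mathcal C_j$, and that cloud diameters have exponential tails uniformly in time. For $j\in\mathcal B$ it gives $\liminf_tL_j(t)=0$ and, for some unspecified $\varepsilon>0$,
$$t^{\varepsilon-1}\int_0^t\mathbf 1\{L_j(s)\le t^\varepsilon\}\,ds\to0\quad\text{a.s.}\tag{1}$$

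Recurrence or transience of $(L_j)_{j\in A}$ for $A\subseteq\mathcal B$ is posed as an open problem in [9, Remark 1.12(ii)]. As noted there, the case of three one-particle clouds can be deduced from [1].

Popov [10] recently proved that a Jackson network with no overloaded node is recurrent exactly when at most two nodes are critical. Hence an *exclusion* system whose clouds have equal speeds is recurrent exactly when it has at most three clouds. His proof uses a product-form invariant measure, which is not available in the elastic model. We shall see that the answer here is different.

### 1.2 New results

Call a cloud *active* if $\sum_{i\in\mathcal C_j}(a_i+b_i)>0$. An inactive cloud is a single particle with $a_i=b_i=0$.

Run on its own, each cloud has a unique stationary law for its internal gaps (§3). Let $\bar q_i^\pm$ be the stationary means of its jump rates, and set
$$\sigma_j^2=\mu_j^{-2}\sum_{i\in\mathcal C_j}m_i^2(\bar q_i^++\bar q_i^-).$$
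This is positive exactly when $\mathcal C_j$ is active. If the masses within $\mathcal C_j$ are equal, its total jump rate is constant, and $\sigma_j^2=(\#\mathcal C_j)^{-2}\sum_{i\in\mathcal C_j}(a_i+b_i)$.

Let $\beta_1,\dots,\beta_\nu$ be independent Brownian motions from $0$ with variance parameters $\sigma_j^2$, and put $W_j=\beta_{j+1}-\beta_j$. Define symmetric tridiagonal matrices of order $\nu-1$ by
$$\Sigma_{jj}=\sigma_j^2+\sigma_{j+1}^2,\quad\Sigma_{j,j+1}=-\sigma_{j+1}^2,\qquad R_{jj}=\mu_j^{-1}+\mu_{j+1}^{-1},\quad R_{j,j+1}=-\mu_{j+1}^{-1}.$$
Thus $\Sigma$ is the covariance of $W$. A set as a subscript denotes a subvector or principal submatrix. Let $\Gamma_B$ be the Skorokhod map on $\mathbb R_+^B$ with reflection matrix $R_B$ (§2). Write
$$Z=\Gamma_{\mathcal B}(W_{\mathcal B})=W_{\mathcal B}+R_{\mathcal B}Y,\qquad Y_j\equiv0\ \text{ for }j\notin\mathcal B .$$

**Theorem 1.** *Let the masses and rates be arbitrary.*

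*(a) The processes $X$ and $\beta$ can be coupled so that almost surely, for every $\varepsilon>0$ and $i\in\mathcal C_j$,*
$$X_i(t)=w_jt+\beta_j(t)+\frac{Y_{j-1}(t)-Y_j(t)}{\mu_j}+O(t^{1/4+\varepsilon}).$$

*(b) Let $j\in\mathcal B$. If $\mathcal C_j$ or $\mathcal C_{j+1}$ is active, then for every $\gamma\in[0,\frac12]$,*
$$\int_0^t\mathbf 1\{L_j(s)<t^\gamma\}\,ds=t^{1/2+\gamma+o(1)}\quad\text{a.s.}$$
*If neither is active, then $L_j$ is bounded.*

Part (a) gives the law of large numbers of [9] without any hypothesis, together with a functional central limit theorem. In the setting of [9], part (b) shows that (1) holds for every $\varepsilon<1/4$ and fails for every $\varepsilon>1/4$.

Now suppose that all clouds are active, which is weaker than the hypothesis of [9]. For nonempty $B\subseteq\mathcal B$, use the norm $|z|^2=z^\top R_B^{-1}z$, and let $Z^B=\Gamma_B(z+W_B)$ with $z\ne0$. Fix a small $\alpha>0$, as specified in §5. Let $t_0=0$, and let $t_{n+1}$ be the first time after $t_n$ at which $|W_B(t)-W_B(t_n)|=\alpha|Z^B(t_n)|$. Define
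$$\lambda(B)=\lim_{n\to\infty}\frac1n\,\mathbb E\log|Z^B(t_n)| .$$
We show that the limit exists and is independent of $z$. Whether $\lambda(B)\le0$ does not depend on $\alpha$.

**Theorem 2.** *Suppose all clouds are active, and let $\emptyset\ne A\subseteq\mathcal B$.*

*(R) If $\lambda(B)\le0$ for some $B$ with $A\subseteq B\subseteq\mathcal B$, then almost surely there are arbitrarily large times at which $L_j=0$ for all $j\in A$ and each cloud occupies a single site.*

*(T) Otherwise, $\max_{j\in A}L_j(t)=t^{1/2+o(1)}$ almost surely.*

To describe the signs, define the *temperatures* of the clouds and their slopes by
$$\theta_j=\mu_j\sigma_j^2,\qquad s_j=\frac{\theta_{j+1}-\theta_j}{\mu_j+\mu_{j+1}} .$$

**Theorem 3.** *Suppose all clouds are active, and let $\emptyset\ne B\subseteq\mathcal B$.*

*(a) If $\#B=1$, then $\lambda(B)<0$. If $B$ consists of two non-adjacent indices, then $\lambda(B)=0$.*

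*(b) $\lambda(\{j,j+1\})$ has the sign of $s_j-s_{j+1}$.*

*(c) If $\#B\ge3$ and $B$ is not an interval, then $\lambda(B)>0$.*

*(d) If $\#B\ge3$ and $B$ is an interval on which $s_j$ is nonincreasing, then $\lambda(B)>0$.*

*(e) If $B=\{j,\dots,k\}$ and $\max_{j<i\le k+1}\sigma_i/\sigma_j$ is small enough in terms of the cloud masses, then $\lambda(B)\le0$.*

**Corollary 4.** *Suppose all clouds are active and have the same velocity. Call $A$ recurrent in case (R), and call the system recurrent if $\{1,\dots,\nu-1\}$ is recurrent.*

*(i) Three clouds, of any sizes, form a recurrent system if and only if $s_1\le s_2$.*

*(ii) If $s_1\ge\dots\ge s_{\nu-1}$, the recurrent sets are exactly the singletons, the non-adjacent pairs, and the pairs $\{j,j+1\}$ with $s_j=s_{j+1}$.*

*(iii) Let $N\ge4$ and $a_i=b_i=\frac12$ for all $i$. With equal masses the system is transient. If $m_1=m_N=1$ and $m_2+\dots+m_{N-1}\le\frac13$, it is recurrent.*

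*(iv) For any $N\ge2$, any masses, and $a_i=b_i>0$, the system is recurrent once $a_1$ is large enough relative to the other rates.*

The criterion in Theorem 2 is complete. We do not, however, have a closed formula for the sign of $\lambda(B)$ on every interval of three or more gaps. In §8 we extend the decomposition and the criterion to the diffusion model raised in [9].

### 1.3 Ideas used from elsewhere

For reflected Brownian motion, a single parameter governs the behaviour at the vertex of a wedge [14, 16] or of a smooth cone [8]. Our $\lambda$ plays that role in an orthant, and the harmonic function used for Theorem 3(b) comes from [14].

Passing from $A$ to its supersets, and using quadratic test functions, follows the work of Bruggeman and Sarantsev [2] on collisions of Brownian particles in finite time. Concavity conditions and comparison with a skew-symmetric process appear in Sarantsev [11]. Brownian particles with asymmetric collisions were obtained as scaling limits of lattice systems in [6]. The approximation by time-changed Poisson processes is Kurtz's method [3].

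## 2. Tools

The letters $C,c$ denote positive constants that may change from line to line. Inequalities between vectors or matrices are entrywise.

**The Skorokhod map.** An *M-matrix* has nonpositive off-diagonal entries and a nonnegative inverse. A matrix with nonpositive off-diagonal entries and positive definite symmetric part is an M-matrix. Principal submatrices of M-matrices are M-matrices.

Let $M$ be an M-matrix and let $f$ be càdlàg with $f(0)\ge0$. There is a unique pair $(z,y)$ such that $z=f+My\ge0$, the *regulator* $y$ is nondecreasing from $0$, and $\int z_k\,dy_k=0$ for all $k$. Write $z=\Gamma_M(f)$. We use the following known facts.

- **(S1)** On $[0,T]$, the pair $(z,y)$ is a Lipschitz function of $f|_{[0,T]}$ in the supremum norm, with a constant independent of $T$ ([4]; [15, Chapter 14]). By uniqueness, the map is positively homogeneous, commutes with continuous time changes, and can be restarted from the current value of $z$. Multiplying the columns of $M$ by positive numbers does not change $z$.
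- **(S2)** If $f(0)\le f'(0)$ and $f'-f$ is nondecreasing, then $\Gamma_M(f)\le\Gamma_M(f')$ [7]. For continuous paths, also $\Gamma_M(f)\le\Gamma_{M'}(f')$ when $M\le M'$ are M-matrices with the same diagonal [12, Theorem 3.1].

For any index set $S$, (S2) gives
$$z_S=\Gamma_{M_S}(f_S+M_{S,S^c}\,y_{S^c})\le\Gamma_{M_S}(f_S).\tag{2}$$
Since $M^{-1}z\ge0$ and $y$ is nondecreasing,
$$M^{-1}z(t)\ge M^{-1}(f(t)-f(s))\qquad(s\le t).\tag{3}$$
For symmetric $M$ we use the norm $|x|^2=x^\top M^{-1}x$, which is monotone on the orthant. If $\rho$ has positive entries and $f(t)=x-tM\rho$, then $d|z|^2=-2\rho\cdot z\,dt$. Hence
$$|z(t)|\le(|x|-ct)^+ .\tag{4}$$

**Probability bounds.** An event depending on $T$ holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(T^{-p})$ for every $p$. We write $F\prec G$ if, for each $\varepsilon>0$, $|F|\le T^\varepsilon G$ w.o.p. These bounds will be uniform over the initial states allowed.

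Freedman's inequality says that a martingale $\mathcal M$ from $0$, with jumps bounded by $\Delta$ and $\langle\mathcal M\rangle_t\le C\Delta^2t$, satisfies
$$\mathbb P\Big(\sup_{s\le t}|\mathcal M_s|\ge x\Delta\Big)\le2e^{-cx^2/(t+x)} .\tag{5}$$

## 3. The particle system as a reflected martingale

For a configuration $x$, set $p_0=p_N=0$ and
$$p_k(x)=\mathbf 1\{x_k=x_{k+1}\}\Big(\sum_{i\le k:\,x_i=x_k}m_ib_i+\sum_{i>k:\,x_i=x_k}m_ia_i\Big).$$
Subtracting consecutive terms gives $m_i(q_i^+-q_i^-)=m_iu_i+p_{i-1}-p_i$. Therefore
$$X_i(t)=X_i(0)+u_it+\Xi_i(t)+\frac{J_{i-1}(t)-J_i(t)}{m_i},\qquad J_k(t)=\int_0^tp_k(X(s))\,ds.\tag{6}$$
Here $\Xi_i$ is the compensated jump martingale of $X_i$. It satisfies (5) with $\Delta=1$.

Let $(Dx)_k=x_{k+1}-x_k$, $\eta=DX$, and $Q=D\,\mathrm{diag}(m_i^{-1})D^\top$. The matrix $Q$ is a symmetric M-matrix. Since $J_k$ increases only when $\eta_k=0$,
$$\eta=\Gamma_Q\big(\eta(0)+tDu+D\Xi\big).$$

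Let $I=\{1,\dots,N-1\}\setminus\{k_1,\dots,k_{\nu-1}\}$ index the gaps inside clouds. Let $\rho_k$ be the height of the concave majorant above the $k$th point. Then $\rho_k>0$ on $I$ and $\rho_k=0$ elsewhere. Also $\rho_i-\rho_{i-1}=m_i(u_i-w_j)$ for $i\in\mathcal C_j$. It follows that
$$(Du)_I=-Q_I\rho_I .\tag{7}$$
Define the noise of the clouds by
$$\Xi^{(j)}=\mu_j^{-1}\sum_{i\in\mathcal C_j}m_i\Xi_i,\qquad\xi_j=\Xi^{(j+1)}-\Xi^{(j)} .$$

We also need systems driven by the *same* martingales, with some collisions ignored. Given $B\subseteq\{1,\dots,\nu-1\}$, put $S=I\cup\{k_j:j\in B\}$. For a real vector $\hat\eta(0)\ge\eta_S(0)$, define
$$\hat\eta=\Gamma_{Q_S}\big(\hat\eta(0)+(tDu+D\Xi)_S\big),\qquad\hat L=(\hat\eta_{k_j})_{j\in B}.$$
By (2) and (S2),
$$\eta_S(t)\le\hat\eta(t)\quad\text{for all }t.\tag{8}$$
The original system is the case $B=\{1,\dots,\nu-1\}$, $\hat\eta(0)=\eta(0)$.

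**Lemma 5.** *(i) For $s\le t$,*
$$|\hat\eta_I(t)|\le\big(|\hat\eta_I(s)|-c(t-s)\big)^++C\max_i\sup_{s\le s'\le t}|\Xi_i(s')-\Xi_i(s)| .$$

*(ii) There are processes $d_j$ with $0\le d_j\le C|\hat\eta_I|$ such that $\hat L=\Gamma_B(f)$, where*
$$f_j(t)=\hat L_j(0)+(w_{j+1}-w_j)t+\xi_j(t)+d_j(0)-d_j(t).$$
*For the original system the regulator is $(J_{k_j})_j$.*

*Proof.* For (i), restart at time $s$ and apply (2) with index set $I$. By (7) and (S1), the resulting path differs from the path in (4) by at most the stated noise term.

For (ii), let $\hat J$ be the regulator of $\hat\eta$, extended by zero off $S$. Define $\hat X$ by (6) with $\hat J$ in place of $J$, from a vector whose gaps on $S$ are $\hat\eta(0)$. Then $(D\hat X)_S=\hat\eta$. Let $G_j$ be the centre of mass of $\hat X$ on $\mathcal C_j$. The internal regulators cancel, leaving
$$G_j(t)=G_j(0)+w_jt+\Xi^{(j)}(t)+\frac{\hat J_{k_{j-1}}(t)-\hat J_{k_j}(t)}{\mu_j}.\tag{9}$$
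For $j\in B$, put $d_j=G_{j+1}-G_j-\hat L_j$. This is a fixed nonnegative linear combination of internal gaps. Taking differences in (9) gives $\hat L=f+R_B(\hat J_{k_j})_{j\in B}$. The other conditions of the Skorokhod problem are inherited from $\hat\eta$. ∎

**Lemma 6.** *Suppose $|\hat\eta_I(0)|\le\log^2T$. Then w.o.p. $|\hat\eta_I|\le C\log^2T$ on $[0,T]$, and $|\hat\eta_I|\le C\log^{3/2}T$ on $[\log^3T,T]$.*

*Proof.* Cover $[0,T]$ by consecutive intervals of length $\ell=\log^{3/2}T$. By (5), w.o.p. the noise term in Lemma 5(i) is at most $c\ell/2$ on each of them. Then $x_n=|\hat\eta_I(n\ell)|$ satisfies $x_{n+1}\le\max(x_n-c\ell/2,\,c\ell/2)$. On $[n\ell,(n+1)\ell]$ the norm is at most $x_n+c\ell/2$. Both bounds follow. ∎

**Lemma 7.** *(i) There is $C_0$ such that the time until $|\eta_I|\le C_0$ has mean at most $|\eta_I(0)|^2$.*

*(ii) Let $\mathcal G$ be a cloud, or a union of consecutive active clouds with the same velocity. From any configuration, $\mathcal G$ can be gathered on one site by jumps of positive rate that move no other particle. The number of jumps is at most $N$ times the diameter of $\mathcal G$.*

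*Proof.* (i) The drift of $\eta_I$ is $Q_I(p_I-\rho_I)+Q_{I,I^c}\,p_{I^c}$. We have $\eta_I\cdot p_I=0$, $Q_I^{-1}\ge0$ and $Q_{I,I^c}\le0$. So the generator $\mathcal L$ of $X$ satisfies
$$\mathcal L|\eta_I|^2\le-2\rho_I\cdot\eta_I+C.$$
This is at most $-1$ when $|\eta_I|>C_0$, and Dynkin's formula gives (i).

(ii) By symmetry, suppose the common velocity $w$ is nonnegative and $\#\mathcal G\ge2$. The first particle $i$ of $\mathcal G$ has $b_i>0$. Indeed, if its cloud has several particles, then $\rho_i>0$ gives $u_i>w\ge0$. Otherwise $b_i\ge a_i$ and $a_i+b_i>0$.

While $\mathcal G$ occupies several sites, move the highest-labelled particle at the site of $i$ to the right. This particle belongs to $\mathcal G$, and the jump has positive rate. Each such jump reduces $\sum_{k\in\mathcal G}(x_{\max\mathcal G}-x_k)$ by one. ∎

The particles of $\mathcal C_j$, run on their own, form a system with one cloud. By Lemma 7, its gap chain hits $0$ from $\eta$ at a time $T_0$ of mean at most $C(1+|\eta|^2)$. It therefore has a unique stationary law $\pi_j$. For bounded $g$, the function $\chi(\eta)=\mathbb E_\eta\int_0^{T_0}(g(\eta(t))-\pi_jg)\,dt$ satisfies
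$$|\chi(\eta)|\le C(1+|\eta|^2),\qquad\mathcal L_j\chi=\pi_jg-g,\tag{10}$$
where $\mathcal L_j$ is the generator of that chain. The equation follows from the Markov property at $\eta\ne0$, and from the cycle formula for $\pi_j$ at $\eta=0$.

## 4. Brownian approximation and proof of Theorem 1

Say there is *contact* in $x$ if $p_{k_j}(x)>0$ for some $j$. Suppose $x_k=x_{k+1}$ and $p_k(x)=0$. Then, at that site, particles $i\le k$ have $b_i=0$ and particles $i>k$ have $a_i=0$. Cutting the stack between $k$ and $k+1$ therefore changes no rate. So without contact, every cloud has the jump rates it would have on its own.

**Proposition 8.** *There is a coupling of $X$ and $\beta$, not depending on $T$, with the following properties when $|\eta_I(0)|\le\log^2T$. Each $J_{k_j}(T)$, and the total contact time in $[0,T]$, is $\prec T^{1/2}$. Moreover,*
$$\max_j\sup_{t\le T}|\Xi^{(j)}(t)-\beta_j(t)|\prec T^{1/4}.$$

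*Proof.* The input $(L_j(0)+(w_{j+1}-w_j)t)_j$ is nonnegative, so its regulator is zero. By Lemma 5(ii), Lemma 6, (S1) and (5), we get $J_{k_j}(T)\prec T^{1/2}$. Each $p_k$ takes finitely many values, so the contact time is at most $C\sum_jJ_{k_j}(T)$.

Let $g$ be the rate $q_i^\pm$ computed for the isolated cloud containing $i$. Regard the function $\chi$ in (10) as a function of $X$. Stop the martingale
$$\chi(X(t))-\chi(X(0))-\int_0^t\mathcal L\chi(X(s))\,ds$$
when $|\eta_I|$ exceeds the bound $C\log^2T$ of Lemma 6. W.o.p. this does not happen by time $T$. The stopped martingale has jumps $O(\log^4T)$ at bounded rate, so by (5) its supremum on $[0,T]$ is $\prec T^{1/2}$.

Without contact, $\mathcal L\chi=\bar q_i^\pm-q_i^\pm$. During contact, and before stopping, the two sides differ by $O(\log^4T)$. Hence
$$\sup_{t\le T}\Big|\int_0^tq_i^\pm(X(s))\,ds-\bar q_i^\pm t\Big|\prec T^{1/2}.\tag{11}$$

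Construct $X$ from independent unit Poisson processes $\Pi_i^\pm$, so that the jump counts of particle $i$ are $\Pi_i^\pm(\int_0^tq_i^\pm(X(s))\,ds)$ [3, §6.4]. The Komlós–Major–Tusnády theorem [3, §7.5] gives independent standard Brownian motions $V_i^\pm$ with
$$\sup_{t\le CT}|\Pi_i^\pm(t)-t-V_i^\pm(t)|\prec1 .$$
By (11) and the Brownian modulus of continuity,
$$\sup_{t\le T}\big|\Xi_i(t)-V_i^+(\bar q_i^+t)+V_i^-(\bar q_i^-t)\big|\prec T^{1/4}.$$
Take $\beta_j(t)=\mu_j^{-1}\sum_{i\in\mathcal C_j}m_i\big(V_i^+(\bar q_i^+t)-V_i^-(\bar q_i^-t)\big)$. These are independent Brownian motions with the required variances. ∎

A fixed initial state satisfies $|\eta_I(0)|\le\log^2T$ for large $T$. We obtain almost sure statements by the Borel–Cantelli lemma along $T=2^n$.

**Proof of Theorem 1(a).** By (9), Lemma 6 and Proposition 8, $X_i(t)/t\to w_j$ for $i\in\mathcal C_j$. So for $j\notin\mathcal B$, the regulator $J_{k_j}$ is eventually constant.

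By Lemma 5(ii) and (2), $L_{\mathcal B}$ is the image under $\Gamma_{\mathcal B}$ of an input $W_{\mathcal B}(t)+O(1+t^{1/4+\varepsilon})$. Thus (S1) gives $J_{k_j}(t)-Y_j(t)=O(t^{1/4+\varepsilon})$ for all $j$. Substitute this in (9), and use $X_i(t)-G_j(t)=O(\log^2t)$. ∎

**Proof of Theorem 1(b).** Suppose neither cloud is active and $L_j>0$. Particle $k_j$ could jump left only if it were alone, and then its rate is zero. The same applies to a right jump of particle $k_j+1$. Hence $L_j\le\max(L_j(0),1)$.

Now suppose that one of the two clouds is active. Put
$$g=G_{j+1}-G_j=L_j+d_j=g(0)+\xi_j+\sum_lR_{jl}J_{k_l}\ \ge0 .\tag{12}$$
The jumps of $g$ have size at most $1$.

*Upper bound.* Let $x=T^\gamma+\log^3T$. Let $\psi$ be the convex $C^1$ function with $\psi(0)=\psi'(0)=0$ and $\psi''=\mathbf 1_{[-1,x+1]}$, so that $|\psi'|\le x+1$. Dynkin's formula gives
$$\psi(g(T))-\psi(g(0))=\mathcal M_T+\sum_lR_{jl}\int_0^T\psi'(g)\,dJ_{k_l}+\int_0^TF(s)\,ds .$$
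Here $\mathcal M$ is a martingale. The term $F\ge0$ is the sum, over the possible jumps $\Delta$ of $g$, of the rate times $\psi(g+\Delta)-\psi(g)-\Delta\psi'(g)$.

By (5), (12) and Proposition 8, the left side and the first two terms on the right are $\prec xT^{1/2}$. If $g\le x$ and there is no contact, the active cloud ensures $F\ge c$. The contact time is $\prec T^{1/2}$, and w.o.p. $L_j<T^\gamma$ implies $g\le x$ on $[0,T]$. So the time in $[0,T]$ with $L_j<T^\gamma$ is $\prec T^{1/2+\gamma}$.

*Lower bound.* Fix a small $\varepsilon>0$. Since $\Sigma_{jj}>0$, Proposition 8 and the reflection principle show that, with probability $1-O(T^{-\varepsilon})$,
$$\inf_{t\le T/2}\xi_j(t)\le-T^{1/2-\varepsilon}.\tag{13}$$
Then (12) gives $R_{jj}J_{k_j}(T)\ge T^{1/2-\varepsilon}-g(0)$. Since $J_{k_j}$ grows at bounded rate and only when $L_j=0$, this settles $\gamma=0$.

Let $\gamma>0$. By (2), Lemmas 5 and 6, and the one-dimensional reflection formula, w.o.p.
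$$L_j(t)\le\xi_j(t)-\inf_{s\le t}\xi_j(s)+C\log^2T\qquad(t\le T).$$
Cover $[0,T/2]$ by consecutive intervals of length $T^{2\gamma-\varepsilon}$. By (5), w.o.p. $\xi_j$ oscillates by at most $T^\gamma/2$ on each. By (13), its running infimum then decreases in at least $T^{1/2-\varepsilon-\gamma}$ of these intervals. Throughout each such interval, $L_j<T^\gamma$. Their total length is at least $T^{1/2+\gamma-2\varepsilon}$.

Both bounds hold almost surely for all large $T=2^n$. The integral in the theorem is nondecreasing in $t$, so the result follows. ∎

## 5. The exponent $\lambda(B)$

From now on all clouds are active, so $\Sigma$ is positive definite. In this section fix $B$, and write $\Gamma,W,Z$ for $\Gamma_B,W_B,Z^B$. Let $K\ge1$ be a Lipschitz constant of $\Gamma$ for the norm $|\cdot|$.

Let $\Omega=\{z\ge0:|z|=1\}$, and let $\omega_*\in\Omega$ be proportional to $(1,\dots,1)$. Choose $\alpha\le1/(2K)$ so that the closed ball of radius $2\alpha$ about $\omega_*$ lies in the open orthant. Put
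$$\tau=\inf\{t:|W(t)|=\alpha\},\qquad\Phi(z)=\Gamma(z+|z|W)(\tau).$$
The random map $\Phi$ is positively homogeneous. By (S1),
$$|\Phi(z)-z|\le|z|/2,\qquad|\Phi(z)-\Phi(z')|\le2K|z-z'| .\tag{14}$$
By Brownian scaling, $\zeta_n=Z(t_n)$ is obtained by iterating independent copies of $\Phi$. Also $|Z(t)-\zeta_n|\le|\zeta_n|/2$ on $[t_n,t_{n+1}]$. Write $PF(z)=\mathbb EF(\Phi(z))$.

**Lemma 9.** *The chain $\zeta_n/|\zeta_n|$ has a unique stationary law $\varpi$, and the limit $\lambda=\lambda(B)$ exists. There is a Hölder continuous function $h_0$ on $\Omega$ such that*
$$h(z)=\log|z|+h_0(z/|z|)\quad\text{satisfies}\quad Ph=h+\lambda .$$
*There are also $n_0$ and $c>0$ such that, for all $z\ne0$,*
$$\mathbb P_z\big(h(\zeta_{n_0})\ge h(z)+1\big)\ge c.\tag{15}$$

*Proof.* For $0<\delta<\alpha$, the event $\sup_{t\le2\alpha}|W(t)-t\omega_*|\le\delta$ has positive probability. On it $|\tau-\alpha|\le\delta$, so by (S1)
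$$\big|\Phi(z)-z-\alpha|z|\omega_*\big|\le(K+1)\delta|z|\quad\text{for all }z.$$
The $n$th iterate of $z\mapsto z+\alpha|z|\omega_*$ takes $\omega\in\Omega$ to $\omega+t\omega_*$ with $t\ge n\alpha$. Choose $n$ large and then $\delta$ small. With probability bounded below uniformly in $\zeta_0\in\Omega$, the norm $|\zeta_n|$ then exceeds any prescribed constant, and the direction of $\zeta_n$ lies in the cap
$$\Omega_*=\{\omega\in\Omega:|\omega-\omega_*|<\alpha/2\}.$$

For $\omega\in\Omega_*$ there is no reflection before $\tau$, so $\Phi(\omega)=\omega+W(\tau)$. Suppose $\#B\ge2$. The law of $W(\tau)$ is harmonic measure on an ellipsoid, so it has a density bounded below with respect to surface measure. The radial projection of the sphere $\{y:|y-\omega|=\alpha\}$ into $\Omega$ is uniformly Lipschitz. Its image contains $\Omega_*$, because $\Omega_*$ lies inside that sphere. Hence the law of the direction of $\Phi(\omega)$ dominates a fixed multiple of surface measure on $\Omega_*$.

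The direction chain therefore satisfies Doeblin's condition, which is trivial when $\#B=1$. It has a unique stationary law $\varpi$, and $\varpi(\Omega_*)>0$.

Let $\bar P$ be its transition operator, let $g(\omega)=\mathbb E\log|\Phi(\omega)|$, and set $\lambda=\varpi(g)$. By Doeblin's condition and (14), there are $\vartheta<1$ and $K_1\geq 1$ with
$$\|\bar P^ng-\lambda\|_\infty\le C\vartheta^n,\qquad\mathrm{Lip}(\bar P^ng)\le CK_1^n .$$
Choose $\gamma_0\in(0,1)$ with $\vartheta^{1-\gamma_0}K_1^{\gamma_0}<1$. Interpolating between the two bounds shows that $h_0=\sum_{n\ge0}(\bar P^ng-\lambda)$ converges in the $\gamma_0$-Hölder norm.

The identity $h_0-\bar Ph_0=g-\lambda$ says that $Ph=h+\lambda$. It follows that $\mathbb E_z\log|\zeta_n|=\log|z|+n\lambda+O(1)$, which identifies $\lambda$ with $\lambda(B)$. Since $h_0$ is bounded, the first paragraph gives (15). ∎

Suppose $H(z)-\log|z|$ is a bounded measurable function of the direction of $z$. Then stationarity gives
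$$\lambda=\int_\Omega(PH-H)\,d\varpi .\tag{16}$$

**Lemma 10.** *(i) If $\lambda>0$, there is $\kappa>0$ such that $\mathbb P_z(\inf_t|Z(t)|\le r)\le C(r/|z|)^\kappa$ for all $r>0$.*

*(ii) If $\lambda\le0$ and $0<r_1<|z|<r_2$, then*
$$\mathbb P_z\big(|Z|\text{ reaches }r_1\text{ before }2r_2\big)\ge\frac{\log(r_2/|z|)-C}{\log(r_2/r_1)} .$$

*Proof.* The increments of $h(\zeta_n)$ are bounded and have conditional mean $\lambda$.

If $\lambda>0$, then $e^{-\kappa h(\zeta_n)}$ is a supermartingale for small $\kappa$. The maximal inequality proves the bound in (i) for $\inf_n|\zeta_n|$. In particular this infimum is positive almost surely, so $t_n\to\infty$. Since $|Z|\ge|\zeta_n|/2$ on $[t_n,t_{n+1}]$, (i) follows.

If $\lambda\le0$, stop the supermartingale $h(\zeta_n)$ when $|\zeta_n|$ leaves $(r_1,r_2)$. This happens almost surely by (15), and until then $|Z|<2r_2$. If $p$ is the probability of leaving below, optional stopping gives
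$$\log|z|+C\ge p\log r_1+(1-p)\log r_2 .$$
This proves (ii). ∎

Letting $r\to0$ in (i) and $r_2\to\infty$ in (ii), we see that $\lambda(B)\le0$ if and only if $\inf_t|Z^B(t)|=0$ almost surely. This condition does not involve $\alpha$.

## 6. Proof of Theorem 2

### 6.1 Transience

Here $Z$ is the process of Theorem 1. By that theorem, $L_{\mathcal B}(t)-Z(t)=O(t^{1/4+\varepsilon})$. By (S1), $|Z(t)|\le t^{1/2+o(1)}$. It remains to show that $|Z_A(t)|\ge t^{1/2-o(1)}$ almost surely.

Every superset of $A$ in $\mathcal B$ also satisfies the hypothesis of (T). By downward induction, we may assume the claim for $A\cup\{j\}$ for all $j\in\mathcal B\setminus A$. This assumption is empty when $A=\mathcal B$.

Fix $\varepsilon\in(0,\frac14)$, and take $\kappa$ from Lemma 10(i) for the set $A$. Choose $\delta\in(0,\varepsilon)$ with $3\delta<\kappa(\varepsilon-\delta)$. For $T=2^n$, put $r=T^{1/2-\delta}$ and consider the grid of multiples of $T^{1-3\delta}$ in $[0,3T]$. Almost surely, the following hold for all large $n$.

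1. *Between consecutive grid points, $Z_A$ oscillates by at most $r/2$.* This follows from (S1) and Gaussian tail bounds.

2. *No $Y_j$ with $j\notin A$ increases at a time in $[T/2,2T]$ when $|Z_A|<r$.* If $Y_j$ increases then $Z_j=0$, and the induction hypothesis gives $|Z_A|\ge r$.

3. *At some time in $[T/2,T]$, $|Z_A|\ge r$.* Otherwise, by item 2, $Z_A$ solves the Skorokhod problem for $R_A$ driven by $W_A$ on that interval. By (3), each coordinate of $R_A^{-1}(W_A(t)-W_A(T/2))$ then stays below $Cr$ there. This has probability $O(T^{-\delta})$.

4. *If $v$ is a grid point with $|Z_A(v)|\ge r/2$, the norm of $\Gamma_A\big(Z_A(v)+W_A(v+\cdot)-W_A(v)\big)$ always exceeds $T^{1/2-\varepsilon}$.* By Lemma 10(i) and a union bound, this fails with probability $O(T^{3\delta-\kappa(\varepsilon-\delta)})$.

Suppose $|Z_A(t)|\le T^{1/2-\varepsilon}$ for some $t\in[T,2T]$. By item 3, there is a last time $s\in[T/2,t]$ with $|Z_A(s)|\ge r$. Let $v$ be the first grid point with $v\ge s$. By item 1, $|Z_A|\ge r/2$ on $[s,v]$, so $v<t$. By item 2 and (2), $Z_A$ agrees on $[v,t]$ with the restarted process in item 4. This is a contradiction. Since $\varepsilon$ was arbitrary, (T) follows. ∎

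### 6.2 Recurrence

The error in Theorem 1 grows with time, so that theorem cannot detect returns to a bounded set. We instead compare the two processes afresh at each spatial scale.

Fix $B\supseteq A$ with $\lambda(B)\le0$. Use the process $\hat\eta$ of §3 and the notation of §5 for this set $B$. The pair $(X,\hat\eta)$ is strong Markov, by the restart property in (S1).

Call a state *good* if $|\hat\eta_I|\le\log^2|\hat L|$. From a good state with $\hat L(0)=z$ and $r=|z|$ large, a *step* runs the process until
$$\tau'=\inf\{t:|\xi_B(t)|\ge\alpha r\}\wedge r^3 .$$
The step *succeeds* if the new state is good and $r/4\le|\hat L(\tau')|\le2r$. Put $z'=\hat L(\tau')$ on success and $z'=z$ on failure.

**Lemma 11.** *Uniformly over good states with $r$ large, a step fails with probability at most $C/r$. Moreover, there is a coupling with $\mathbb E|z'-\Phi(z)|\le Cr^{9/10}$.*

*Proof.* Apply Lemma 6 and Proposition 8 with $T=r^3$. The hypothesis of the latter holds by (8). Let $\tau_-,\tau_0,\tau_+$ be the first times at which $|W|$ equals $\alpha r-r^{4/5}$, $\alpha r$ and $\alpha r+r^{4/5}$ respectively. Put $Z=\Gamma(z+W)$. Then $Z(\tau_0)$ has the law of $\Phi(z)$.

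W.o.p. the bounds of Lemma 6 hold, and
$$\sup_{t\le T}|\xi_B(t)-W(t)|\le r^{4/5},\qquad r\le\tau_-\le\tau_+\le T .$$
On this event, $\tau_-\le\tau'\le\tau_+$. By Lemma 5(ii) and (S1), $|\hat L-Z|\le Cr^{4/5}$ on $[0,T]$. Hence $|\hat L(\tau')-z|\le r/2+Cr^{4/5}$. Also
$$|\hat\eta_I(\tau')|\le C\log^{3/2}T\le\log^2(r/4).$$
So the step succeeds. By (S1) again,
$$|z'-Z(\tau_0)|\le Cr^{4/5}+2K\sup_{\tau_-\le t\le\tau_+}|W(t)-W(\tau_-)| .$$
By Doob's inequality and orthogonality of martingale increments, the supremum has second moment at most
$$4\big(\mathbb E|W(\tau_+)|^2-\mathbb E|W(\tau_-)|^2\big)=16\alpha r^{9/5}.$$
Off the overwhelming event, use the bound $|z'-Z(\tau_0)|\le4r$. ∎

When $\lambda=0$, the function $h$ has no drift to absorb this coupling error, so we add a correction. Let $\gamma_0$ be the Hölder exponent in Lemma 9, put $\kappa=\gamma_0/20$, and define
$$\varphi=\sum_{n=0}^{n_0-1}P^ne^{-\kappa h}.$$
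This function is positive and homogeneous of degree $-\kappa$. By (14), it is $\gamma_0$-Hölder on compact sets not containing $0$.

The increment $\Delta=h(\zeta_{n_0})-h(z)$ has mean $n_0\lambda\le0$. By (15),
$$\mathbb Ee^{-\kappa\Delta}\ge1+\mathbb E\big[e^{-\kappa\Delta}-1+\kappa\Delta\big]\ge1+c .$$
Therefore
$$P\varphi(z)-\varphi(z)=P^{n_0}e^{-\kappa h}(z)-e^{-\kappa h(z)}\ge c|z|^{-\kappa}.$$
Lemma 11, Hölder continuity, scaling and Jensen's inequality give
$$|\mathbb Eh(z')-Ph(z)|\le Cr^{-2\kappa},\qquad|\mathbb E\varphi(z')-P\varphi(z)|\le Cr^{-3\kappa}.$$
Consequently, for $r\ge r_0$ with $r_0$ large,
$$\mathbb E\varphi(z')-\varphi(z)\ge cr^{-\kappa},\qquad\mathbb E(h-\varphi)(z')\le(h-\varphi)(z).\tag{17}$$

Start from a good state with $|\hat L|\ge r_0$ and take successive steps, obtaining $z_0,z_1,\dots$. Stop at the first index $\mathcal N$ at which a step has failed or $|z_{\mathcal N}|<r_0$. All the $z_n$ have norm at least $r_0/4$, so $\varphi(z_n)\le Cr_0^{-\kappa}$. Summing the first inequality in (17) gives
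$$\mathbb E\sum_{n<\mathcal N}|z_n|^{-\kappa}\le Cr_0^{-\kappa},\tag{18}$$
with $C$ independent of $r_0$.

By the second inequality, $(h-\varphi)(z_{n\wedge\mathcal N})$ is a supermartingale bounded below. So $\sup_n|z_{n\wedge\mathcal N}|<\infty$, and (18) forces $\mathcal N<\infty$ almost surely. By Lemma 11 and (18), the probability of ending in failure is at most
$$C\,\mathbb E\sum_{n<\mathcal N}|z_n|^{-1}\le C/r_0 .$$
Fix $r_0$ so large that this is at most $\frac12$ and $\log^2r_0\ge C_0$.

Now start $X$ anywhere. By Lemma 7(i), we may wait until $|\eta_I|\le C_0$, and then start $\hat\eta$ from $\eta_S$. Either $|L_B|<r_0$ already, or the state is good and the preceding argument applies. By (8), with probability at least $\frac12$ the system reaches
$$|L_B|\le r_0,\qquad|\eta_I|\le\log^2r_0 .\tag{19}$$

Apply Lemma 7(ii) to each maximal group of clouds joined by gaps in $B$, including groups of one cloud. A bounded number of jumps then leads from (19) to $\eta_S=0$. Total rates are bounded above and positive rates are bounded below. So, from every configuration, the probability of ever reaching $\eta_S=0$ is at least a fixed $c>0$. By Lévy's zero–one law, $\eta_S=0$ at arbitrarily large times almost surely. This proves (R). ∎

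## 7. The sign of the exponent

In this section $R,\Sigma,W,Z$ refer to the set $B$, and $Y$ is the regulator of $Z=Z^B$.

**Proof of Theorem 3(a), (b).** If $\#B=1$, then $\Phi(z)=(1\pm\alpha)z$ with equal probabilities. So $\lambda=\frac12\log(1-\alpha^2)<0$.

Let $\#B=2$, and label its indices $1,2$. Put $V(z)=z^\top\Sigma^{-1}z$ and $\Delta=\det\Sigma$, and let $\phi(z)$ be the polar angle of $\Sigma^{-1/2}z$. Both $\frac12\log V$ and $\phi$ are harmonic for $W$, with
$$\nabla\tfrac12\log V=\frac{\Sigma^{-1}z}{V},\qquad\nabla\phi=\frac{(-z_2,z_1)}{\sqrt\Delta\,V}.$$

If the two gaps are non-adjacent, $R$ and $\Sigma$ are diagonal. Itô's formula for $\frac12\log V(Z)$ then has no boundary terms, and (16) gives $\lambda=0$.

If they are adjacent, direct multiplication gives
$$(\Sigma^{-1}R)_{21}=R_{11}s_1/\Delta,\qquad(\Sigma^{-1}R)_{12}=-R_{22}s_2/\Delta .$$
Set $H=\frac12\log V+s_1\phi/\sqrt\Delta$, and let $e_1,e_2$ be the coordinate vectors. Then
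$$\nabla H\cdot Re_1=0\ \text{ on }\{z_1=0\},\qquad\nabla H\cdot Re_2=\frac{(s_1-s_2)R_{22}z_1}{\Delta V}\ \text{ on }\{z_2=0\}.$$
By Itô's formula and (16),
$$\lambda=(s_1-s_2)\frac{R_{22}}{\Delta}\,\mathbb E_\varpi\int_0^\tau\frac{Z_1}{V(Z)}\,dY_2 .$$

It remains to show that the expectation is positive. If it were zero, then $Y_2(\tau)=0$ almost surely under $\varpi$. Since $\nabla\phi\cdot Re_1\le0$ on $\{z_1=0\}$, the stationary sequence $\phi(\zeta_n)$ would be a bounded supermartingale. It would converge, and so by stationarity be constant in $n$. But $\varpi(\Omega_*)>0$, and from $\Omega_*$ the direction changes almost surely. ∎

**Lemma 12.** *Suppose that, for some initial law and some $p>2$,*
$$\sup_{t\ge0}\mathbb P(|Z(t)|\le r)\le Cr^p\quad\text{for all }r>0.$$
*Then $\lambda>0$.*

*Proof.* Suppose $\lambda\le0$. Let $r$ be small and put $\ell=\log(1/r)$. The initial law has no atom at $0$. So by Lemma 10(ii), for a fixed large $r_2$, the norm $|Z|$ reaches $r$ before $2r_2$ with probability at least $c/\ell$.

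Applying (3) on successive unit intervals shows that $|Z|$ stays below $2r_2$ up to time $\ell$ with probability at most $Ce^{-c\ell}$. Hence $|Z|$ reaches $r$ by time $\ell$ with probability at least $c/\ell$, for a smaller $c$. By (S1), it then stays below $2r$ for a time $r^2$ with probability bounded below. Thus
$$\frac{cr^2}{\ell}\le\int_0^{\ell+1}\mathbb P(|Z(t)|\le2r)\,dt\le C\ell r^p .$$
This is false for small $r$. ∎

**Proof of Theorem 3(c).** Split $B$ into nonempty sets $B_1,B_2$ such that $\#B_2\ge2$ and no index of $B_1$ is adjacent to an index of $B_2$. Both $R$ and $\Sigma$ are block diagonal for this splitting.

For $t\ge1$, the process $U(v)=R^{-1}(W(t)-W(t-v))$, $0\le v\le1$, is a nondegenerate Brownian motion whose two blocks are independent. By (3), $|Z(t)|\le r$ forces every coordinate of $U$ to stay below $Cr$.

For one coordinate in $B_1$, this has probability $O(r)$. For two coordinates in $B_2$, it requires a planar Brownian motion to stay in a wedge of angle $\chi<\pi$, starting at distance $O(r)$ from its vertex. The exit time from such a wedge has finite moments of all orders below $\pi/(2\chi)$ [13]. By scaling and Markov's inequality, this event has probability $O(r^{p'})$ for some $p'>1$.

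Hence $\mathbb P(|Z(t)|\le r)\le Cr^{1+p'}$ for $t\ge1$. Apply Lemma 12 to $Z(1+\cdot)$. ∎

**Proof of Theorem 3(d).** Let $R^*=R\,\mathrm{diag}(\Sigma_{jj}/R_{jj})$, so that $\Gamma_{R^*}=\Gamma_R$. Its diagonal is that of $\Sigma$, and direct calculation gives
$$R^*_{j,j+1}+R^*_{j+1,j}-2\Sigma_{j,j+1}=s_j-s_{j+1}\ge0 .$$
Lower each entry $R^*_{j,j+1}$ by $s_j-s_{j+1}$, and call the result $R'$. Then $R'\le R^*$ and $R'+R'^\top=2\Sigma$. In particular, $R'$ is an M-matrix.

We use the theorem of Harrison and Williams [5]. For an M-matrix $R'$ with $R'+R'^\top=2\Sigma$, reflected Brownian motion with covariance $\Sigma$ and drift $v$ satisfying $R'^{-1}v<0$ has a stationary law that is a product of exponential laws.

Take $v=-(1,\dots,1)$, and start both this process $Z'$ and $Z$ from that law. By (S2) they can be coupled with $Z\ge Z'$. Therefore $\mathbb P(|Z(t)|\le r)\le Cr^{\#B}$ for all $t$, and Lemma 12 applies. ∎

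**Proof of Theorem 3(e).** Relabel so that $B=\{1,\dots,k\}$. By (a), assume $k\ge2$. Rescale time so that $\sigma_1=1$. For $|z|=1$, let $Z^\circ=\Gamma_B(z-\beta_1e_1)$, with regulator $Y^\circ$. Let $t^\circ$ be the first time $\beta_1$ reaches a large constant $y$.

We claim that $Z^\circ(t^\circ)=0$. By (2), $Z_1^\circ$ is at most the one-dimensional reflection of $z_1-\beta_1$, which vanishes at $t^\circ$. Also $Z_1^\circ\ge0$ gives $R_{11}Y_1^\circ(t^\circ)\ge y-z_1$. With $B'=B\setminus\{1\}$, the remaining coordinates are
$$\Gamma_{B'}\big(z_{B'}-Y_1^\circ e_2/\mu_2\big).$$
This is a time change of the path in (4), with $\rho=R_{B'}^{-1}e_2/\mu_2$. The entries of $\rho$ are positive because $R_{B'}$ is an irreducible M-matrix. So these coordinates also vanish at $t^\circ$ when $y$ is large, uniformly in $z$.

Choose $T_1$ and $r_1>2$ such that, uniformly in $z$, with probability at least $0.9$ we have $t^\circ\le T_1$ and $|Z^\circ|\le r_1-1$ on $[0,T_1]$. If the other $\sigma_i$ are small enough, (S1) gives $|Z-Z^\circ|<1/r_1$ on $[0,T_1]$ with probability at least $0.9$.

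Thus, from every $z\in\Omega$, the norm $|Z|$ reaches $1/r_1$ before $r_1$ with probability at least $0.8$. By scaling, the strong Markov property and comparison with a biased random walk, $\inf_t|Z(t)|=0$ almost surely. Lemma 10(i) gives $\lambda\le0$. ∎

**Proof of Corollary 4.** Everything except the recurrence in (iii) follows directly from Theorems 2 and 3.

For that case, every particle is a cloud with $\sigma_i=1$. Take $B=\{1,\dots,N-1\}$. Since $\nabla\log|z|\cdot Re_j=z_j/|z|^2$, Itô's formula for $\log|Z|$ has no boundary terms. Its drift at $z$ is
$$\frac1{2|z|^2}\Big(\operatorname{tr}(R^{-1}\Sigma)-2\,\frac{z^\top R^{-1}\Sigma R^{-1}z}{|z|^2}\Big).\tag{20}$$

Here $R=D\,\mathrm{diag}(m_i^{-1})D^\top$ and $\Sigma=DD^\top$. Let $y=\mathrm{diag}(m_i^{-1})D^\top R^{-1}z$. Then $Dy=z\ge0$, so $y$ is nondecreasing. With $\varepsilon=m_2+\dots+m_{N-1}\le\frac13$,
$$|z|^2=\sum_im_iy_i^2\le(1+\varepsilon)(y_1^2+y_N^2),\qquad z^\top R^{-1}\Sigma R^{-1}z=\sum_im_i^2y_i^2\ge y_1^2+y_N^2 .$$
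Also
$$\operatorname{tr}(R^{-1}\Sigma)=\sum_im_i\Big(1-\frac{m_i}{2+\varepsilon}\Big)\le2+\varepsilon-\frac2{2+\varepsilon}\le\frac{31}{21}<\frac32\le\frac2{1+\varepsilon}.$$
So (20) is negative, and (16) gives $\lambda(B)<0$. ∎

The supersets in Theorem 2 cannot be omitted. In (iii), take masses $(1,\frac1{20},\frac1{10},\frac1{20},1)$. Then $\lambda(\{2,3\})>0$ by Theorem 3(b), so the middle three particles are transient on their own. Yet all five particles meet at arbitrarily large times.

## 8. The diffusion model

The Brownian system with asymmetric collisions of [6] and [9, §2.5] is (6) with two changes. The $\Xi_i$ are independent Brownian motions with variance parameters $\varsigma_i^2>0$, and $J$ is the regulator of the gap process. The authors of [9] note that its decomposition into stable subsystems had not been fully established. Define the clouds as before, and put $\sigma_j^2=\mu_j^{-2}\sum_{i\in\mathcal C_j}m_i^2\varsigma_i^2$.

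**Proposition 13.** *For this system, the gaps inside clouds are tight, and Theorem 1(a) holds with error $O(\log^2t)$. Theorem 2 holds with the conclusion of (R) replaced by $\liminf_t\max_{j\in A}L_j(t)<\infty$ almost surely.*

*Proof.* Lemmas 5 and 6, and the bound on $J_{k_j}$ in Proposition 8, have the same proofs. Lemma 7(i) follows from the same calculation, using Itô's formula. The approximation in Proposition 8 is now exact, with $\beta_j=\Xi^{(j)}$. The only growing error in the proof of Theorem 1(a) is therefore that of Lemma 6.

The proof of Theorem 2 uses no further property of the lattice system except Lemma 7(ii). That lemma was needed only to pass from (19) to $\eta_S=0$, so we apply Lévy's zero–one law directly to (19).

For tightness, apply Lemma 5(i) on intervals of a fixed length $\ell$. The noise terms are independent and identically distributed, with mean $O(\sqrt\ell)$, which is less than $c\ell$ for large $\ell$. So $|\eta_I(n\ell)|$ is dominated by a Lindley recursion with negative drift, and is tight. Lemma 5(i) extends this to all times. ∎
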